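\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{cor}{Corollary}
\newtheorem{Claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[The isomorphic $L_p$-Minkowski inequality]{On the isomorphic $L_p$-Minkowski inequality for negative $p$: the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40, 52A23}

\begin{abstract}
A symmetric convex body $N$ in $\R^n$, with cone-volume probability measure $\nu_N$, satisfies the $L_p$-Minkowski inequality if
$$\left(\int_{\sfe}\left(\frac{h_L}{h_N}\right)^p d\nu_N\right)^{\frac1p}\geq \left(\frac{|L|}{|N|}\right)^{\frac1n}$$
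for all symmetric convex bodies $L$. The case $p=0$ is the Log-Brunn-Minkowski conjecture, a proof of which has recently appeared. The cube fails the inequality for every $p<0$, while the ball satisfies it down to $p=-n$.

We determine how dense the bodies satisfying it are, in the Banach-Mazur sense. For every $\beta\in(0,1)$, each symmetric convex body is within distance $C(\beta)\,n^{\frac{\beta}{1+\beta}}$ of a body satisfying the inequality with $p=-\beta n$. This is sharp: no body within distance less than $\frac13 n^{\frac{\beta}{1+\beta}}$ of the cube satisfies it. For $p=-n/\log n$, distance $C\log n$ is enough. The previous bound, due to E.~Milman, was of order $\sqrt{|p|}$.
\end{abstract}
\maketitle

\section{Introduction}

For convex bodies, the Brunn-Minkowski inequality is equivalent to Minkowski's first inequality. Let $h_K$ be the support function of a body $K\subset\R^n$ containing the origin in its interior, let $S_K$ be its surface area measure, and let
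$$d\nu_K=\frac{h_K\,dS_K}{n|K|}$$
be its cone-volume probability measure. Then Minkowski's first inequality is the case $p=1$ of
\begin{equation}\label{Lp}
\left(\int_{\sfe}\left(\frac{h_L}{h_K}\right)^p d\nu_K\right)^{\frac1p}\geq \left(\frac{|L|}{|K|}\right)^{\frac1n}.
\end{equation}
For $p=0$ the left hand side is read as a geometric mean. We say that a symmetric convex body $K$ \emph{satisfies the $L_p$-Minkowski inequality} if (\ref{Lp}) holds for every symmetric convex body $L$.

B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured that every symmetric body does so with $p=0$. They showed that this is equivalent to the Log-Brunn-Minkowski inequality, and proved it in the plane. Colesanti, Livshyts, Marsiglietti \cite{CLM} and Kolesnikov, Milman \cite{KM} derived local versions of the conjecture, whose equivalence with the global one is due to Chen, Huang, Li, Liu \cite{CHLL} and Putterman \cite{Put}. In terms of mixed volumes, the local form of (\ref{Lp}) asks that for every symmetric compact convex set $M$,
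\begin{equation}\label{local}
n(n-1)V_2(K,M)+(1-p)\int_{\partial K}\frac{h_M^2(n_x)}{\langle x,n_x\rangle}\leq \frac{n-p}{n}\cdot\frac{n^2V_1(K,M)^2}{|K|}.
\end{equation}
For $p=0$, Kolesnikov and Livshyts \cite{KL} proved (\ref{local}) when $M$ is an interval, and proved it for all $M$ with the first term deleted. Van Handel \cite{vH} proved it when $K$ is a zonoid. A proof of the full conjecture was given in a preprint of OpenAI \cite{OAI} in September 2026, and Liu, Sun and Xiong \cite{LSX} extended it to centered bodies.

We record the formal properties of (\ref{Lp}) that will be used.

\begin{Claim}\label{basic}
Suppose that $K$ satisfies the $L_p$-Minkowski inequality for some $p<0$. Then so does every invertible linear image of $K$, the same holds with any larger $p$, and (\ref{local}) is true for all $M$.
\end{Claim}
\begin{proof}
The measure $\nu_K$ is the law of the outer normal at $w/\|w\|_K$, where $w$ is uniform in $K$. Hence the law of $h_L/h_K$ under $\nu_K$ does not change when one linear map is applied to both $K$ and $L$. The second assertion is Jensen's inequality. For the third, take $L=K+tM$ and $f=h_M/h_K$, so that
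$$\int(1+tf)^p\,d\nu_K\leq \left(1+nt\frac{V_1(K,M)}{|K|}+\frac{n(n-1)t^2}{2}\frac{V_2(K,M)}{|K|}+O(t^3)\right)^{\frac pn}.$$
As $\int f\,d\nu_K=V_1(K,M)/|K|$, the terms of order $t$ cancel. The terms of order $t^2$, divided by $p/2<0$, give
$$(n-1)\frac{V_2(K,M)}{|K|}+(1-p)\int f^2d\nu_K\leq (n-p)\frac{V_1(K,M)^2}{|K|^2},$$
and this is (\ref{local}).
\end{proof}

The exponent $p=0$ cannot be lowered for all bodies at once: for $p<0$ the cube violates (\ref{Lp}) when $L$ is a coordinate box with unequal sides. On the other hand, the Euclidean ball $B_2^n$ satisfies (\ref{Lp}) with $p=-n$, which is the Blaschke-Santal\'o inequality. So the gain that symmetry brings to the Brunn-Minkowski inequality varies enormously from body to body. One would like to know whether a large gain is a rigid property, confined to nearly round bodies, or whether every body can be modified slightly so as to have it.

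Write $d(K,N)$ for the Banach-Mazur distance, and set
$$\mathcal D(n,p)=\sup_K\,\inf\{d(K,N):\ N\text{ satisfies the $L_p$-Minkowski inequality}\},$$
where $K$ runs over symmetric convex bodies in $\R^n$. This isomorphic problem was introduced by E.~Milman \cite{Mil}, who proved $\mathcal D(n,0)\leq 8$ before the conjecture was settled. For negative $p$ and a body $K$ at distance $D$ from the ball, his construction gives a distance of order $1+D\sqrt{(1+|p|)/n}$. Thus $\mathcal D(n,p)\leq C\sqrt{1+|p|}$, which is the best bound we know of. When $|p|$ is proportional to $n$, it has the same order as the bound $\sqrt n$ obtained by taking for $N$ an ellipsoid.

Our main results determine $\mathcal D(n,p)$ in that range. Throughout, $C$ denotes an absolute constant.

\begin{theorem}\label{thm-upper}
Let $n\geq2$ and $0<\beta<1$. Let $K$ be a symmetric convex body in $\R^n$, and put $D=d(K,B_2^n)$. There is a symmetric convex body $N$ which satisfies the $L_p$-Minkowski inequality with $p=-\beta n$, such that
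$$K\subset N\subset C^{\frac1{1-\beta}}\min\left\{\frac1\beta,\ \log(eD)\right\}D^{\frac{2\beta}{1+\beta}}\,K
\qquad\text{and}\qquad |N|^{\frac1n}\leq C^{\frac1{1-\beta}}|K|^{\frac1n}.$$
\end{theorem}

\begin{theorem}\label{thm-lower}
Let $n\geq 2$ and $0<\beta\leq1$. If $N$ satisfies the $L_p$-Minkowski inequality with $p=-\beta n$, then
$$d(N,B_\infty^n)\geq\frac13\,n^{\frac{\beta}{1+\beta}}.$$
\end{theorem}

Since $D\leq\sqrt n$ by John's theorem, the two bounds meet.

\begin{cor}\label{cor-D}
For $n\geq 2$ and $0<\beta<1$,
$$\frac13\,n^{\frac{\beta}{1+\beta}}\ \leq\ \mathcal D(n,-\beta n)\ \leq\ C^{\frac1{1-\beta}}\min\left\{\frac1\beta,\ \log(en)\right\}n^{\frac{\beta}{1+\beta}}.$$
Moreover, $\mathcal D(n,p)=n^{\frac{|p|}{n+|p|}+o(1)}$ as $n\to\infty$, uniformly in $p\in[-n,0)$.
\end{cor}

In particular, a bounded distance is impossible for $p=-\beta n$, however small the fixed number $\beta$ is: it requires $|p|=O(n/\log n)$. At $p=-n/\log n$ the upper bound drops from $\sqrt{n/\log n}$ to $\log n$. If closeness is measured by volume instead, Theorem \ref{thm-upper} shows that there is no dependence on the dimension at all.

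\begin{remark}
For fixed $\beta$, Corollary \ref{cor-D} is sharp up to a constant. When $|p|=o(n)$ its two sides differ by a factor which can be as large as $\log n$, and we have not closed this gap. For $|p|$ below $\log^2n$, Milman's bound remains the better one. His bodies are also shown to be the unique solutions of their even $L_p$-Minkowski problems, and we make no such claim here. None of our proofs uses \cite{OAI} or \cite{LSX}.
\end{remark}

Claim \ref{basic} transfers Theorem \ref{thm-upper} to the local inequality. Since $V_2\geq0$, we obtain

\begin{cor}\label{cor-local}
The body $N$ of Theorem \ref{thm-upper} satisfies (\ref{local}) with $p=-\beta n$. In particular, for every semi-norm $\|\cdot\|$ on $\R^n$,
$$\int_{\partial N}\frac{\|n_x\|^2}{\langle x,n_x\rangle}\leq\frac{1+\beta}{1+\beta n}\cdot\frac1{|N|}\left(\int_{\partial N}\|n_x\|\right)^2.$$
\end{cor}

For general bodies the best constant in this inequality is $1$, by \cite{KL}. By the Cauchy-Schwarz inequality, no body has a constant below $\frac1n$.

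\medskip

Theorems \ref{thm-upper} and \ref{thm-lower} come from two statements which link the exponent $p=-\beta n$ to uniform convexity of power type $1+\frac1\beta$. For a symmetric convex body $M$, let
$$\rho_M(s)=\sup\left\{\frac{h_M(y+sv)+h_M(y-sv)}2-1:\ h_M(y)=h_M(v)=1\right\}$$
be the modulus of smoothness of the norm $h_M$. Note that $0\leq \rho_M(s)\leq s$.

\begin{theorem}\label{thm-smooth}
Let $0<\beta<1$ and $n\geq2+\frac2\beta$. Let $M$ be a symmetric convex body in $\R^n$ with
$$I=(1-\beta)\int_0^\infty\frac{\rho_M(s)}{s^{2+\beta}}\,ds<\infty.$$
There is a symmetric convex body $N$ which satisfies the $L_p$-Minkowski inequality with $p=-\beta n$, such that $|N|=|M|$ and
$$C^{-\frac1{1-\beta}}M\subset N\subset(4I)^{\frac1{1+\beta}}M.$$
\end{theorem}

\begin{theorem}\label{thm-cov}
Let $0<\beta\leq1$ and $q=1+\frac1\beta$. If $N$ satisfies the $L_p$-Minkowski inequality with $p=-\beta n$, then for every $a\in N$,
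$$|(N+a)\cap(N-a)|\leq\left(1-\|a\|_N^q\right)^{\frac nq}|N|.$$
\end{theorem}

The conclusion of Theorem \ref{thm-cov} is the volume estimate that Clarkson's inequality gives for the unit ball of $\ell_q^n$. Intersections of this kind are a standard tool for uniformly convex bodies, see Arias-de-Reyna, Ball and Villa \cite{ABV}.

We briefly describe the proof of Theorem \ref{thm-smooth}. Instead of verifying (\ref{Lp}) for an explicit body, we take for $N$ a global maximizer in the variational problem which Chou and Wang \cite{CW} used to solve the $L_p$-Minkowski problem, with a datum built from $M$. Such a body satisfies (\ref{Lp}) automatically, and the task becomes a dimension-free two-sided estimate of $h_N/h_M$. The variational problem alone is too coarse for this, since changing a body by a large factor in one direction hardly affects its volume radius. We therefore pass to the measure with density proportional to $e^{-\|x\|_N^q/q}$. This correspondence between $p=-\beta n$ and the homogeneity $q=1+\frac1\beta$ appears in the work of Colesanti, Kolesnikov, Livshyts and Rotem \cite{CKLR}. We translate the law of the normal vectors of this measure, and obtain a differential inequality in the size of the translation, in the spirit of Herbst's argument. Integrating it over all scales gives the upper estimate. The exponent $\frac{2\beta}{1+\beta}$ in Theorem \ref{thm-upper} is the one that complex interpolation with a Hilbert space would suggest, although no interpolation is used.

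Section 2 contains preliminaries. Theorem \ref{thm-smooth} is proved in Section 3, Theorems \ref{thm-cov} and \ref{thm-lower} in Section 4, and Theorem \ref{thm-upper} with Corollary \ref{cor-D} in Section 5. Section 6 gives an example and some questions.

\section{Preliminaries}

A convex body is a compact convex set with non-empty interior, and symmetric means symmetric about the origin. We write $|\cdot|$ for volume in the appropriate dimension and for the Euclidean norm, $\|\cdot\|_K$ for the norm with unit ball $K$, and $K^o$ for the polar body. Thus $\int_{\sfe}h_K^{-n}\,du=n|K^o|$. Almost every $x\in\partial K$ is regular, meaning that it has a unique outer unit normal $n_x$. For a Borel set $\omega\subset\sfe$, the number $S_K(\omega)$ is the $(n-1)$-dimensional measure of the set of boundary points having an outer normal in $\omega$. The mixed volumes in (\ref{local}) are defined by $|K+tM|=\sum_k\binom nkV_k(K,M)t^k$. See Schneider \cite{Sch} for these notions.

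We use four classical facts. The first is Cauchy's formula for the projection $K|v^\perp$ of $K$ onto $v^\perp$:
\begin{equation}\label{cauchy}
\int_{\sfe}|\langle u,v\rangle|\,dS_K(u)=2|v|\cdot\big|K|v^\perp\big|.
\end{equation}
The second is Aleksandrov's lemma. If $f$ is continuous on $\sfe$ and
$$K_t=\{x:\ \langle x,u\rangle\leq h_K(u)e^{tf(u)}\ \text{ for all }u\in\sfe\},$$
then
\begin{equation}\label{aleks}
\frac d{dt}\Big|_{t=0}\log|K_t|=n\int_{\sfe}f\,d\nu_K.
\end{equation}
The third is the Blaschke-Santal\'o inequality together with the Bourgain-Milman inequality \cite{BM}. There is an absolute constant $C_0\geq1$ such that for every symmetric convex body $K$,
\begin{equation}\label{santalo}
C_0^{-n}|B_2^n|^2\leq|K|\,|K^o|\leq|B_2^n|^2.
\end{equation}
The fourth is the Pr\'ekopa-Leindler inequality, which enters through Lemma \ref{lem-mink} below.

Let $N$ be a symmetric convex body, let $q>1$ and $\frac1q+\frac1{q'}=1$, and put
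\begin{equation}\label{V}
V(x)=\frac1q\|x\|_N^q,\qquad V^*(y)=\frac1{q'}h_N(y)^{q'}.
\end{equation}
These functions are Legendre transforms of each other. Let $X$ be a random vector with density proportional to $e^{-V}$, and let $Y=\nabla V(X)$. In polar coordinates, $R=\|X\|_N$ has density proportional to $r^{n-1}e^{-r^q/q}$, and it is independent of $x=X/R\in\partial N$. Also
$$Y=R^{q-1}\frac{n_x}{h_N(n_x)}.$$
Consequently,
\begin{equation}\label{polar}
h_N(Y)=R^{q-1},\qquad\text{and }\ Y/|Y|\ \text{ has law $\nu_N$ and is independent of $R$.}
\end{equation}

The next lemma is a case of Minkowski's first inequality for log-concave functions, see Colesanti, Fragal\`a \cite{CF} and Cordero-Erausquin, Livshyts, Rotem \cite{CLR}. We include the short proof.

\begin{lemma}\label{lem-mink}
For every $v\in\R^n$,
$$\log\E e^{\langle X,v\rangle}\leq\E\left[V^*(Y+v)-V^*(Y)\right].$$
\end{lemma}
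\begin{proof}
Put $\xi=V^*(Y+v)-V^*(Y)$. By (\ref{polar}), $|\xi|$ is at most a constant multiple of $1+h_N(Y)^{q'-1}=1+R$, so $\xi$ has all exponential moments. For $0<t<1$ define
$$V_t(x)=\sup_y\left\{\langle x,y\rangle-(1-t)V^*(y)-tV^*(y+v)\right\}.$$
Young's inequality gives
$$V_t((1-t)x_0+tx_1)\leq(1-t)V(x_0)+t\big(V(x_1)-\langle x_1,v\rangle\big).$$
Hence, by the Pr\'ekopa-Leindler inequality,
$$\frac{\int e^{-V_t}}{\int e^{-V}}\geq\left(\E e^{\langle X,v\rangle}\right)^t.$$
On the other hand, choosing $y=\nabla V(x)$ in the supremum shows that $V_t(X)\geq V(X)-t\xi$ almost surely. So the same ratio is at most $\E e^{t\xi}$. Take logarithms, divide by $t$, and let $t\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm-smooth}}

Throughout this section $M$, $\beta$ and $n$ are as in the theorem, and
$$q=1+\frac1\beta,\qquad q'=1+\beta.$$
Thus $n\geq2q$. We first construct the body.

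\begin{lemma}\label{lem-exist}
There is a symmetric convex body $N$ with $|N|=|M|$ which satisfies the $L_p$-Minkowski inequality with $p=-\beta n$, and for which
\begin{equation}\label{EL}
d\nu_N=\frac1z\,h_N^{-\beta n}h_M^{-(1-\beta)n}\,du,\qquad z\geq n|M^o|.
\end{equation}
\end{lemma}
\begin{proof}
Let $d\mu=h_M^{-(1-\beta)n}du$ on $\sfe$. On symmetric convex bodies consider the functional
$$\mathcal F(L)=|L|^\beta\int_{\sfe}h_L^{-\beta n}\,d\mu,$$
which is invariant under dilations. Take a sequence $L_j$ with $|L_j|=|M|$ along which $\mathcal F$ tends to its supremum. By (\ref{santalo}), the functions $h_{L_j}^{-\beta n}$ are bounded in $L^{1/\beta}(\sfe)$, so they are uniformly integrable.

Suppose the $L_j$ are unbounded. Along a subsequence there are $x_j\in L_j$ with $|x_j|\to\infty$ and $x_j/|x_j|\to v$. Then $h_{L_j}(u)\geq|\langle x_j,u\rangle|\to\infty$ for $u\notin v^\perp$, whence $\mathcal F(L_j)\to0$. This is impossible. By Blaschke's selection theorem, $\mathcal F$ therefore has a maximizer $N$ with $|N|=|M|$. Put $z=\int h_N^{-\beta n}d\mu$. The inequality $\mathcal F(N)\geq\mathcal F(M)$ says that $z\geq n|M^o|$.

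Let $f$ be even and continuous, and let $N_t$ be as in (\ref{aleks}). Since $h_{N_t}\leq h_Ne^{tf}$,
$$|N_t|^\beta\int(h_Ne^{tf})^{-\beta n}d\mu\leq\mathcal F(N_t)\leq\mathcal F(N),$$
with equality at $t=0$. Differentiating at $t=0$ gives $\int f\,d\nu_N=z^{-1}\int f\,h_N^{-\beta n}d\mu$. Both measures are even, so (\ref{EL}) follows. In view of (\ref{EL}), the inequality $\mathcal F(L)\leq\mathcal F(N)$ becomes
\begin{equation}\label{Lp2}
\int_{\sfe}\left(\frac{h_N}{h_L}\right)^{\beta n}d\nu_N\leq\left(\frac{|N|}{|L|}\right)^\beta,
\end{equation}
which is (\ref{Lp}) for $N$ with $p=-\beta n$.
\end{proof}

Fix this body $N$. The first inclusion needs only a comparison of volumes.

\begin{lemma}\label{lem-inner}
We have $M\subset3(4C_0)^{\frac1{1-\beta}}N$.
\end{lemma}
\begin{proof}
By (\ref{EL}) and (\ref{santalo}), for every $\epsilon>0$,
\begin{equation}\label{smallball}
\nu_N\{h_N\leq\epsilon h_M\}\leq\frac{\epsilon^{(1-\beta)n}}{z}\int_{\sfe}h_N^{-n}\,du\leq\epsilon^{(1-\beta)n}\frac{|N^o|}{|M^o|}\leq\epsilon^{(1-\beta)n}C_0^n.
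\end{equation}
Let $e\in\partial N$. Take a point $w$ in the set $\frac34e+\frac14N\subset N$, and let $u$ be an outer normal of $N$ at $w/\|w\|_N$. As $\|w\|_N\geq\frac12$,
$$\tfrac12h_N(u)\leq\langle w,u\rangle\leq\tfrac34\langle e,u\rangle+\tfrac14h_N(u).$$
Hence $h_N(u)\leq3\langle e,u\rangle\leq3\|e\|_Mh_M(u)$. Such points $w$ make up a fraction $4^{-n}$ of the volume of $N$, so
$$\nu_N\{h_N\leq3\|e\|_Mh_M\}\geq4^{-n}.$$
Comparing with (\ref{smallball}), we get $3\|e\|_M\geq(4C_0)^{-\frac1{1-\beta}}$ for every $e\in\partial N$.
\end{proof}

For the second inclusion, let $V$, $X$, $Y$ and $R$ be as in Section 2. The choice of $q$ makes the power of $h_N$ in (\ref{EL}) disappear from the law of $Y$.

\begin{lemma}\label{lem-law}
The vector $Y$ has a density proportional to
$$\varphi(y)=e^{-\beta V^*(y)}\,h_M(y)^{-(1-\beta)n}.$$
Moreover, $X=\nabla V^*(Y)$ almost surely, and
\begin{equation}\label{moment}
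n\,\E\,h_M(Y)^{-(1+\beta)}\leq2.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{polar}), $H=h_N(Y)$ satisfies $R=H^\beta$. So $H$ has density proportional to $H^{\beta n-1}e^{-\beta H^{q'}/q'}$, and it is independent of $\theta=Y/|Y|$. Write $Y=r\theta$, so that $H=rh_N(\theta)$. By (\ref{EL}), the joint density of $(\theta,r)$ is proportional to
$$h_N(\theta)^{-\beta n}h_M(\theta)^{-(1-\beta)n}\cdot\big(rh_N(\theta)\big)^{\beta n-1}e^{-\beta V^*(r\theta)}\cdot h_N(\theta)=r^{n-1}\varphi(r\theta).$$
This proves the first assertion. In particular, $V^*$ is almost surely differentiable at $Y$. Since $X$ is a subgradient of $V^*$ at $Y$, we have $X=\nabla V^*(Y)$.

Next, $H^{1+\beta}=R^q$, and $R^q/q$ has the Gamma distribution with parameter $n/q$. Thus $\E H^{-(1+\beta)}=\frac1{n-q}\leq\frac2n$. By independence,
$$\E\,h_M(Y)^{-(1+\beta)}=\E H^{-(1+\beta)}\cdot\int_{\sfe}\left(\frac{h_N}{h_M}\right)^{1+\beta}d\nu_N.$$
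The last integral is at most $1$, by (\ref{Lp2}) with $L=M$ and Jensen's inequality, because $1+\beta=\beta q\leq\beta n$.
\end{proof}

Fix $u\in\R^n$ with $h_M(u)=1$. For $k\geq0$ define
\begin{align*}
F(k)&=\E\left[V^*(Y+ku)-V^*(Y)\right],\\
\Lambda(k)&=\log\E e^{k\langle X,u\rangle},\\
\Delta(k)&=(1-\beta)\,n\,\E\,\rho_M\!\left(\frac k{h_M(Y)}\right).
\end{align*}
The function $F$ is convex and $F(0)=0$. It is non-negative because $Y$ is symmetric. Since $Y$ has a density and all moments, $F$ is continuously differentiable, with
$$F'(k)=\E\langle\nabla V^*(Y+ku),u\rangle.$$
The main step compares this derivative with the cost of translating the law of $Y$.

\begin{lemma}\label{lem-shift}
For all $k>0$ and $\lambda>0$,
\begin{equation}\label{shift}
\lambda F'(k)\leq\Lambda(\lambda)+\beta F(k)+\Delta(k).
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi(y)=\lambda\langle\nabla V^*(y),u\rangle$, which is defined almost everywhere. By Lemma \ref{lem-law} and the substitution $y\mapsto y+ku$,
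$$e^{\Lambda(\lambda)}=\E e^{\psi(Y)}=\E\left[e^{\psi(Y+ku)}\,\frac{\varphi(Y+ku)}{\varphi(Y)}\right].$$
The density of $Y$ is bounded away from the origin, so $\log h_M(Y\pm ku)$ is integrable. So is $\log h_M(Y)$, by (\ref{moment}). Jensen's inequality now gives
$$\Lambda(\lambda)\geq\lambda F'(k)-\beta F(k)-(1-\beta)\,n\,\E\log\frac{h_M(Y+ku)}{h_M(Y)}.$$
By the symmetry of $Y$ and the arithmetic-geometric mean inequality,
\begin{align*}
\E\log\frac{h_M(Y+ku)}{h_M(Y)}&=\E\log\frac{\sqrt{h_M(Y+ku)\,h_M(Y-ku)}}{h_M(Y)}\\
&\leq\E\left[\frac{h_M(Y+ku)+h_M(Y-ku)}{2h_M(Y)}-1\right]\leq\E\,\rho_M\!\left(\frac k{h_M(Y)}\right),
\end{align*}
and (\ref{shift}) follows.
\end{proof}

\medskip

\textbf{Proof of Theorem \ref{thm-smooth}.} After Lemmas \ref{lem-exist} and \ref{lem-inner}, it remains to show that $h_N(u)^{1+\beta}\leq4I$. By Fubini's theorem, the substitution $k=s\,h_M(Y)$, and (\ref{moment}),
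\begin{equation}\label{dini}
\int_0^\infty\frac{\Delta(k)}{k^{2+\beta}}\,dk=I\cdot n\,\E\,h_M(Y)^{-(1+\beta)}\leq2I.
\end{equation}
Lemma \ref{lem-mink} states that $\Lambda(k)\leq F(k)$. Hence (\ref{shift}) with $\lambda=k$ gives
$$kF'(k)\leq(1+\beta)F(k)+\Delta(k),$$
that is,
\begin{equation}\label{ode}
\left(\frac{F(k)}{k^{1+\beta}}\right)'\leq\frac{\Delta(k)}{k^{2+\beta}}.
\end{equation}

We examine $F(k)/k^{1+\beta}$ at the two ends. By homogeneity and dominated convergence,
$$\frac{F(k)}{k^{1+\beta}}=\E\left[V^*(Y/k+u)-V^*(Y/k)\right]\longrightarrow V^*(u)\qquad\text{as }k\to\infty.$$
Near zero, apply (\ref{shift}) with $\lambda=2k$. Since $kF'(k)\geq F(k)\geq 0$ by convexity, we obtain
$$F(k)\leq(2-\beta)F(k)\leq\Lambda(2k)+\Delta(k).$$
The function $\Lambda$ is the logarithmic Laplace transform of a symmetric random variable with all exponential moments, so $\Lambda(2k)=O(k^2)$. By (\ref{dini}), there is a sequence $k_j\to0$ with $\Delta(k_j)/k_j^{1+\beta}\to0$. As $\beta<1$, it follows that $F(k_j)/k_j^{1+\beta}\to0$.

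Integrate (\ref{ode}) from $k_j$ to infinity and let $j\to\infty$. By (\ref{dini}),
$$\frac{h_N(u)^{1+\beta}}{1+\beta}=V^*(u)\leq2I.$$
This holds whenever $h_M(u)=1$, so $N\subset(4I)^{\frac1{1+\beta}}M$. $\square$

\section{Proof of Theorems \ref{thm-cov} and \ref{thm-lower}}

Fix a symmetric convex body $N$ and $e\in\partial N$. For $0\leq t\leq1$ put
$$L_t=(N+te)\cap(N-te),\qquad g(t)=\frac{|L_t|}{|N|}.$$
For $t<1$ the set $L_t$ is a symmetric convex body, as it contains $(1-t)N$. For $t=1$ it lies in a hyperplane, so $g(1)=0$. Let $\ell(y)$ be the length of the chord of $N$ over $y\in N|e^\perp$. Then
\begin{equation}\label{chords}
|L_t|=\int_{N|e^\perp}\big(\ell(y)-2t|e|\big)_+\,dy.
\end{equation}
Hence $g$ is Lipschitz. The projection of $L_t$ onto $e^\perp$ is the set $\{\ell\geq2t|e|\}$. So by (\ref{cauchy}), for almost every $t$,
\begin{equation}\label{gprime}
-\frac d{dt}|L_t|=\int_{\sfe}|\langle u,e\rangle|\,dS_{L_t}(u).
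\end{equation}

\begin{lemma}\label{lem-lens}
Let $0<t<1$. Then $S_{L_t}\leq S_N$, and
$$h_{L_t}(u)=h_N(u)-t|\langle u,e\rangle|\qquad\text{for $S_{L_t}$-almost every }u.$$
\end{lemma}
\begin{proof}
The inequality $h_{L_t}(u)\leq h_N(u)-t|\langle u,e\rangle|$ holds for all $u$. Let $x$ be a regular boundary point of $L_t$, with normal $u$. It lies on the boundary of one of the bodies $N\pm te$. Any outer normal of that body at $x$ is an outer normal of $L_t$ at $x$, so it equals $u$. Thus
$$h_{L_t}(u)=\langle x,u\rangle=h_N(u)\pm t\langle u,e\rangle\geq h_N(u)-t|\langle u,e\rangle|,$$
which proves the second assertion.

If $\langle u,e\rangle\geq0$, it follows that $x+te$ is a boundary point of $N$ with outer normal $u$. If $\langle u,e\rangle<0$, the same is true of $x-te$. Translations preserve area, so $S_{L_t}\leq S_N$ on each of these two hemispheres.
\end{proof}

\medskip

\textbf{Proof of Theorem \ref{thm-cov}.} Let $0<t<1$ and $L=L_t$, and put
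$$w=\int_{\sfe}\frac{h_N}{h_L}\,d\nu_L\geq1.$$
We use the hypothesis in the form (\ref{Lp2}), then the inequality $S_L\leq S_N$, then Jensen's inequality:
$$g(t)^{-\beta}\geq\int\left(\frac{h_N}{h_L}\right)^{\beta n}d\nu_N\geq g(t)\int\left(\frac{h_N}{h_L}\right)^{\beta n+1}d\nu_L\geq g(t)\,w^{\beta n}.$$
Therefore $w\leq g(t)^{-q/n}$. On the other hand, Lemma \ref{lem-lens} and (\ref{gprime}) give, for almost every $t$,
$$w=\frac1{n|L|}\int\big(h_L(u)+t|\langle u,e\rangle|\big)\,dS_L(u)=1-\frac{t\,g'(t)}{n\,g(t)}.$$
Put $U=1-g^{q/n}$. Then for almost every $t\in(0,1)$,
$$tU'(t)=q\,g(t)^{q/n}(w-1)\leq q\,U(t).$$
The function $U$ is locally Lipschitz on $(0,1)$ and continuous on $[0,1]$, so $U(t)/t^q$ is non-increasing on $(0,1]$. Since $U(1)=1$, we get $U(t)\geq t^q$. This is the assertion for $a=te$. $\square$

\medskip

\textbf{Proof of Theorem \ref{thm-lower}.} By Claim \ref{basic} we may assume that $B_\infty^n\subset N\subset dB_\infty^n$, where $d=d(N,B_\infty^n)$. The first inclusion gives
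$$\sum_{i=1}^n\int|u_i|\,dS_N(u)\leq\int h_N\,dS_N=n|N|.$$
By (\ref{cauchy}), there is an index $i$ with $\big|N|e_i^\perp\big|\leq\frac12|N|$. Take $a=\frac12e_i\in N$. By (\ref{chords}),
$$|(N+a)\cap(N-a)|\geq|N|-\big|N|e_i^\perp\big|\geq\tfrac12|N|.$$
The second inclusion gives $\|a\|_N\geq\frac1{2d}$. So, by Theorem \ref{thm-cov},
$$\frac12\leq\left(1-(2d)^{-q}\right)^{\frac nq}\leq\exp\left(-\frac nq(2d)^{-q}\right).$$
Hence $(2d)^q\geq n/q$. Since $q^{1/q}\leq e^{1/e}<\frac32$ and $\frac1q=\frac\beta{1+\beta}$, the theorem follows. $\square$

\section{Proof of Theorem \ref{thm-upper} and Corollary \ref{cor-D}}

By Claim \ref{basic} we may assume that $B_2^n\subset K\subset DB_2^n$, that is,
$$|y|\leq h_K(y)\leq D|y|.$$
We begin with a standard smoothing of the norm $h_K$.

\begin{lemma}\label{lem-moreau}
There is a symmetric convex body $M$ with $\frac1{\sqrt2}K\subset M\subset K$ and
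$$\rho_M(s)\leq\min\{s,\ D^2s^2\}\qquad\text{for all }s\geq 0.$$
\end{lemma}
\begin{proof}
Define a norm by
$$h_M(y)^2=\min_{\zeta\in\R^n}\left\{h_K(\zeta)^2+D^2|y-\zeta|^2\right\}.$$
Taking $\zeta=y$ shows that $h_M\leq h_K$. The inequality $h_K(y)\leq h_K(\zeta)+D|y-\zeta|$ shows that $h_K\leq\sqrt2\,h_M$.

Let $h_M(y)=h_M(v)=1$, so that $|v|\leq\sqrt2$. Use the point $\zeta$ which is optimal for $y$ as a competitor for both $y+sv$ and $y-sv$. The parallelogram identity gives
$$\frac{h_M(y+sv)^2+h_M(y-sv)^2}2\leq1+D^2s^2|v|^2\leq1+2D^2s^2.$$
Hence $\rho_M(s)\leq\sqrt{1+2D^2s^2}-1\leq D^2s^2$. The bound $\rho_M(s)\leq s$ holds for every norm.
\end{proof}

\medskip

\textbf{Proof of Theorem \ref{thm-upper}.} If $n<9$, then $D\leq3$ and $N=DB_2^n$ has the required properties. Let $n\geq9$, and put
$$\beta_0=\max\left\{\beta,\ \frac1{2+\log D}\right\}.$$
Then $\frac1{1-\beta_0}\leq\frac2{1-\beta}$. Since $D\leq\sqrt n$, we also have $2+\frac2{\beta_0}\leq6+\log n\leq n$. So Theorem \ref{thm-smooth} applies, with the exponent $\beta_0$, to the body $M$ of Lemma \ref{lem-moreau}. Splitting the integral at $s=D^{-2}$, we get
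$$I\leq(1-\beta_0)\left(\frac{D^{2\beta_0}}{1-\beta_0}+\frac{D^{2\beta_0}}{\beta_0}\right)=\frac{D^{2\beta_0}}{\beta_0}.$$
We obtain a body $N_0$ with $|N_0|=|M|\leq|K|$ and
$$\frac1{\sqrt2}\,C^{-\frac2{1-\beta}}K\subset N_0\subset\frac4{\beta_0}\,D^{\frac{2\beta_0}{1+\beta_0}}K.$$
It satisfies the $L_p$-Minkowski inequality with $p=-\beta_0n$, and hence with $p=-\beta n$, by Claim \ref{basic}.

Now $\frac1{\beta_0}\leq2\min\{\frac1\beta,\log(eD)\}$. Also, either $\beta_0=\beta$ or $D^{2\beta_0}\leq e^2$. In both cases $D^{\frac{2\beta_0}{1+\beta_0}}\leq e^2D^{\frac{2\beta}{1+\beta}}$. So $N=\sqrt2\,C^{\frac2{1-\beta}}N_0$ is as required, after enlarging $C$. $\square$

\medskip

\textbf{Proof of Corollary \ref{cor-D}.} The two bounds follow from Theorems \ref{thm-upper} and \ref{thm-lower}. For the last assertion, write $p=-\beta n$ with $0<\beta\leq1$, so that $\frac{|p|}{n+|p|}=\frac\beta{1+\beta}$. The lower bound holds in this whole range.

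If $1-\beta\geq(\log n)^{-1/2}$, the factor in front of $n^{\frac\beta{1+\beta}}$ in the upper bound is $n^{o(1)}$, uniformly in $\beta$. Otherwise, take for $N$ an ellipsoid. This gives $\mathcal D(n,p)\leq n^{1/2}$, and
$$\frac12-\frac\beta{1+\beta}=\frac{1-\beta}{2(1+\beta)}\leq(\log n)^{-1/2}.\qquad\square$$

\section{An example and some questions}

For the balls $B_r^n$ of $\ell_r^n$, the results above give a threshold in $r$.

\begin{proposition}
Fix $0<\beta<1$, $q=1+\frac1\beta$ and $2\leq r\leq\infty$. Let $d_n$ be the infimum of $d(B_r^n,N)$ over the bodies $N$ which satisfy the $L_p$-Minkowski inequality with $p=-\beta n$. If $r<q$, then $d_n$ is bounded by a constant depending only on $r$ and $\beta$. If $r>q$, then
$$d_n\geq\tfrac13\,n^{\frac1q-\frac1r}.$$
\end{proposition}
\begin{proof}
Let $r<q$, so that the conjugate exponent satisfies $1+\beta<r'\leq2$. For $M=B_r^n$, Clarkson's inequality gives $\rho_M(s)\leq\min\{s,s^{r'}\}$. So the number $I$ in Theorem \ref{thm-smooth} is bounded independently of $n$. This settles the case $n\geq2q$, and for $n<2q$ an ellipsoid will do. The second assertion follows from Theorem \ref{thm-lower}, because $d(B_r^n,B_\infty^n)\leq n^{1/r}$.
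\end{proof}

Theorem \ref{thm-lower} shows that $\mathcal D(n,p)$ can stay bounded only when $|p|=O(n/\log n)$. Is it bounded throughout that range? The proof of Lemma \ref{lem-exist} reduces this to a choice of datum. For any even measure $\mu$ on the sphere, a body which maximizes $|L|^\beta\int h_L^{-\beta n}d\mu$ satisfies the $L_p$-Minkowski inequality with $p=-\beta n$. Conversely, every body $N$ satisfying that inequality is such a maximizer, for $d\mu=h_N^{\beta n}d\nu_N$. We have used only data whose density is a negative power of a norm, and other choices might remove the logarithm.

\begin{remark}
The proof of Theorem \ref{thm-cov} tests (\ref{Lp}) on bodies $L$ which are far from $N$. It therefore gives no lower bound on the distance from the cube to the bodies satisfying the local inequality (\ref{local}). We do not know whether every symmetric convex body is within a bounded distance of one which satisfies (\ref{local}) with $p=-cn$. Nor do we know whether the solution $N$ of (\ref{EL}) is unique up to dilation.
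\end{remark}

\end{document}
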